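\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Debye's law and isostatic frameworks]{On the failure of Debye's law for isostatic frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stationary ergodic network of springs in $\R^d$, $d\ge3$, whose mean coordination is at most Maxwell's value $2d$ always has more low-frequency modes than Debye's law predicts. This establishes the qualitative form of a prediction of Wyart, Nagel and Witten, with no assumption of periodicity, independence or genericity. If translations are the only stationary flexes, the number of modes below frequency $\omega$ exceeds $\omega^d$ by an unbounded factor; a periodic example in $\R^3$ shows that otherwise the factor can be bounded. We deduce that a Korn inequality keeps the mean coordination uniformly above $2d$.
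\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $G=(V,E)$ consists of a locally finite set $V\subset\R^d$ of \emph{joints} and a set $E$ of pairs of joints, called \emph{bars}. For a bar $e=\{x,y\}$ put $b_e=y-x$, $n_e=b_e/|b_e|$ and $m_e=(x+y)/2$. A small displacement $u:V\to\R^d$ stretches $e$, to first order, by
\[Ru(e):=n_e\cdot(u_y-u_x).\]
Solutions of $Ru=0$ are \emph{flexes}, and solutions of $R^*\sigma=0$ are \emph{self-stresses}. If the joints are unit masses and the bars are unit springs, the squared frequencies of vibration form the spectrum of $R^*R$ on $\ell^2(V;\R^d)$.

Crystals, quasicrystals and amorphous solids are all modelled by \emph{stationary frameworks}. By this we mean a measurable family of nonempty frameworks $G_\theta$, indexed by a probability space with an ergodic measure-preserving action $\tau$ of $\Z^d$, such that $G_{\tau_w\theta}=G_\theta-w$. We assume throughout that $d\geq 2$ and that, for some integer $D$, all bars have length at most $D$ and all unit cubes contain at most $D$ joints. A random function $h$ on the joints is \emph{stationary} if $h_{\tau_w\theta}(x-w)=h_\theta(x)$, and its \emph{mean} is
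\[\langle h\rangle:=\EE\sum_{x\in V\cap[0,1)^d}h(x).\]
The same terms apply to functions on the bars, each bar being placed at its midpoint. Stationary displacements and stresses are always required to have finite mean square. The density of $G$ is $\rho=\langle 1_V\rangle$, and its \emph{mean coordination} is $z=2\langle1_E\rangle/\rho$. The framework is \emph{isostatic} if $z=2d$, so that constraints exactly balance degrees of freedom, as in Maxwell's rule \cite{maxwell}.

The number of modes per unit volume with frequency at most $\omega$ is
\[N(\omega):=\Tr\,1_{[0,\omega^2]}(R^*R),\qquad\text{where }\Tr K:=\big\langle x\mapsto\tr K(x,x)\big\rangle .\]
Elasticity theory makes a definite prediction for $N$. A $d\times d$ matrix $F$, applied to the whole framework, produces the elongations $a_F(e)=n_e\cdot Fb_e$. After relaxation its energy density is
\[W(F):=\inf\big\{\langle|a_F+R\chi|^2\rangle\;:\;\chi\text{ a stationary displacement}\big\}.\]
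The frequencies $c_1(k)\le\dots\le c_d(k)$ of sound waves with wave vector $k$ are the square roots of the eigenvalues of the form $v\mapsto W(vk^T)/\rho$ on $\R^d$. Counting these waves gives the \emph{Debye constant}
\[A:=(2\pi)^{-d}\sum_{j=1}^d\vol\{k\in\R^d: c_j(k)<1\}\in(0,\infty].\]
We say that $G$ obeys \emph{Debye's law} if $A<\infty$ and $N(\omega)\sim A\omega^d$ as $\omega\to0$.

Glasses and jammed packings have far more soft modes than this law predicts (see \textit{e.g.\ }\cite{ohern}). Wyart, Nagel and Witten \cite{wnw} argued that such an excess is a necessary consequence of low coordination. In the present language, the qualitative content of their claim is a negative answer to the following question.

\begin{problem}\label{problem}
Can an isostatic framework obey Debye's law?
\end{problem}

The argument of \cite{wnw} cuts the bars that cross a plane and uses the resulting flexes as trial modes. It yields the much stronger bound $N(\omega)\gtrsim\omega$, but it assumes that a positive fraction of these flexes extend through the bulk, and this can fail. Sun, Souslov, Mao and Lubensky \cite{ssml} observed that in the planar twisted kagome lattice the flexes stay at the surface, and that this isostatic lattice has a Debye spectrum. Numerical work \cite{ssl} has put the assumption in doubt for jammed packings as well. Yan, DeGiuli and Wyart \cite{ydw} then proposed another variational argument, whose scaling hypotheses they checked numerically.

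Exact results are available for \emph{periodic} frameworks, where Bloch theory reduces everything to finite matrices. They include the macroscopic mechanisms of Guest and Hutchinson \cite{gh}, the index theory of Kane and Lubensky \cite{kl}, and the study of three-dimensional lattices in \cite{skl} and \cite{bspv}; see \cite{review} for a survey. We know of no answer to Problem \ref{problem} that covers general frameworks in dimension three. Our main result gives one, and shows that the twisted kagome lattice owes its behaviour to the plane.

\begin{theorem}\label{main}
There is a constant $c=c(d,D)>0$ with the following property. If $d\ge3$, every stationary framework in $\R^d$ with $z\le2d$ satisfies
\begin{equation}\label{excess}
\liminf_{\omega\to0}\frac{N(\omega)}{\omega^d}\ \ge\ A+c .
\end{equation}
In particular, it does not obey Debye's law. If $d=2$ and $z\le4$, then \eqref{excess} can fail only if the symmetric matrices on which $W$ vanishes are exactly the multiples of one positive definite matrix.
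\end{theorem}

For rigid frameworks the excess is larger. The hypotheses of the next theorem are the infinite-volume versions of two features of a jammed packing: first-order rigidity and compressive contact forces.

\begin{theorem}\label{rigid}
Let $G$ be a stationary framework with $z\le 2d$ whose only stationary flexes are the translations. If $d=2$, suppose also that $G$ has a nonzero stationary self-stress of one sign. Then
\[N(\omega)/\omega^d\longrightarrow\infty\qquad(\omega\to0).\]
For $d=3$ it is enough that the stationary flexes form a space of dimension less than $8$.
\end{theorem}

The number $8$ is optimal, and so is the order of magnitude in Theorem \ref{main}.

\begin{theorem}\label{example}
There is a $\Z^3$-periodic isostatic framework in $\R^3$ with $N(\omega)\lesssim\omega^3$. Its $\Z^3$-periodic flexes form a space of dimension $8$.
\end{theorem}

Thus in three dimensions Maxwell's count always forces an excess of soft modes, but on its own it does not force a change of exponent. Our last result involves no probability. It says that a uniformly stiff structure needs a positive density of bars beyond Maxwell's count, however irregular its design.

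\begin{theorem}\label{korn}
Let $G$ be a framework in $\R^d$ with bars of length at most $D$. Suppose that every point of $\R^d$ is within $D$ of a joint, and that any distinct joints $x,y$ satisfy $|x-y|\ge1/D$ and are connected by a path of at most $D|x-y|$ bars. Suppose also that, for some $\kappa>0$, the Korn inequality
\begin{equation}\label{kornineq}
\sum_{e\in E}|Ru(e)|^2\ge\kappa\sum_{\{x,y\}\in E}|u_x-u_y|^2
\end{equation}
holds for all finitely supported $u$. If $d=2$, assume in addition that $G$ has a self-stress with values in $[\kappa,1]$. Then the joints in any cube of side at least $L_0$ have average degree at least $2d+\delta$, where $L_0$ and $\delta>0$ depend only on $d$, $D$ and $\kappa$.
\end{theorem}

\smallskip
The proofs do not cut any bars. Invariance of the trace per unit volume shows that $R^*R$ and $RR^*$ have the same density of states when $z=2d$. This is the stationary form of the Maxwell--Calladine identity \cite{calladine}, and the pairing of the two operators is also the basis of \cite{kl}. Soft modes can therefore be built from slowly modulated self-stresses as well as from slowly modulated flexes. For both we use the two-scale test functions of homogenization theory \cite{jko}. If $N(\omega)$ is as small as $\omega^d$, then the spaces of stationary flexes and self-stresses must have the same finite dimension. For a periodic framework this equality is just the rank--nullity theorem. In general $R$ need not be Fredholm on stationary fields, and the bound on $N$ replaces the missing index. A classical argument of Hopf \cite{hopf} then shows that, for $d\ge3$, a solid needs more than $d$ independent stresses to carry sound in all directions.

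We write $X\lesssim Y$ when $X\le CY$ for a constant $C$, and we indicate by subscripts any dependence of $C$ that matters.

\section{Stationary flexes and self-stresses}\label{prelim}

Fix a stationary framework. Let $\cV$ be the Hilbert space of stationary displacements, with $\|\phi\|^2=\langle|\phi|^2\rangle$, and let $\cE$ be the corresponding space of functions on the bars. If $H(x,e)$ is a translation-covariant, integrable function of a joint and a nearby bar, then splitting the sums over unit cubes and using the invariance of the measure gives
\begin{equation}\label{transport}
\Big\langle x\mapsto\sum_eH(x,e)\Big\rangle=\Big\langle e\mapsto\sum_xH(x,e)\Big\rangle .
\end{equation}
It follows that $R:\cV\to\cE$ is bounded, and that its adjoint is given by the usual formula $R^*\sigma(x)=\sum_{y\sim x}\sigma(\{x,y\})(x-y)/|x-y|$. Put
\[\cF:=\ker R\subset\cV,\qquad \cS:=\ker R^*\subset\cE,\]
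and let $\Pi_\cF$, $\Pi_\cS$ be the orthogonal projections. The translations form a $d$-dimensional subspace $X_0\subset\cF$.

Let $N^*(\omega)=\Tr 1_{[0,\omega^2]}(RR^*)$, where $RR^*$ acts on $\ell^2(E)$ and the mean is taken over bars. By \eqref{transport} we have $\Tr(R^*R)^j=\Tr(RR^*)^j$ for all $j\ge1$. The two spectral distributions have compact support, so they agree away from $0$. Their total masses are $d\rho$ and $z\rho/2$. Hence
\begin{equation}\label{index}
N(\omega)=N^*(\omega)+\rho\,(d-z/2)\qquad\text{for all }\omega\ge0 .
\end{equation}

For $k\in\R^d$ define $B_k:\cV\to\cE$ by
\[B_k\phi(e):=(k\cdot b_e)\;n_e\cdot\frac{\phi_x+\phi_y}{2},\qquad e=\{x,y\}.\]
This is linear in $k$ and does not depend on the order of $x$ and $y$. The degrees are bounded in terms of $d$ and $D$, so $\|B_k\|\le\beta|k|$ for some $\beta=\beta(d,D)>0$. The \emph{symbol} of the framework is the family of maps
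\[M_k:=\Pi_\cS B_k|_\cF:\cF\to\cS,\qquad\text{with adjoints}\qquad M_k^*=\Pi_\cF B_k^*|_\cS .\]

The symbol contains the sound speeds. Indeed, $\cS^\perp$ is the closure of the range of $R$, so $W(F)=\|\Pi_\cS a_F\|^2$. A translation $v$ has $\|v\|^2=\rho|v|^2$ and $B_kv=a_{vk^T}$. Therefore
\begin{equation}\label{sound}
c_1(k),\dots,c_d(k)\text{ are the singular values of }M_k|_{X_0}.
\end{equation}

Finally, the \emph{mean stress} of $\sigma\in\cS$ is the symmetric matrix $T(\sigma)=\langle\sigma(e)\,|b_e|\,n_en_e^T\rangle$. It satisfies
\begin{equation}\label{meanstress}
(\sigma,a_F)_\cE=\tr\big(T(\sigma)F\big),\qquad (\sigma,M_kv)_\cE=v\cdot T(\sigma)k\quad(v\in X_0).
\end{equation}
We write $\cT=T(\cS)$. By the first identity, a symmetric matrix $F$ has $W(F)=0$ exactly when $F\perp\cT$.

\section{Proof of the main theorem}\label{mainsection}

Theorems \ref{main} and \ref{rigid} both follow from a description of the frameworks for which $N(\omega)/\omega^d$ does not tend to infinity. We shall use two facts whose proofs are postponed to Section \ref{aux}.

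The first is a lower bound of Weyl type, Lemma \ref{trial}. For a linear map $M$ on a finite-dimensional Hilbert space, let $n(M)$ be the number of eigenvalues of $M^*M$ in $[0,1)$. Then for all finite-dimensional subspaces $X\subset\cF$ and $Y\subset\cS$,
\begin{equation}\label{weyl}
\begin{split}
\liminf_{\omega\to0}\frac{N(\omega)}{\omega^d}&\ge(2\pi)^{-d}\int_{\R^d} n(M_k|_X)\,\mathrm dk,\\
\liminf_{\omega\to0}\frac{N^*(\omega)}{\omega^d}&\ge(2\pi)^{-d}\int_{\R^d} n(M_k^*|_Y)\,\mathrm dk .
\end{split}
\end{equation}
The second is Hopf's restriction on symmetric bilinear maps, Lemma \ref{hopflemma}. Set
\[c:=(2\pi)^{-d}\vol\{k:\beta|k|<1\}.\]

\begin{theorem}\label{general}
Suppose that $z\le2d$ and $\liminf_{\omega\to0}N(\omega)/\omega^d<\infty$. Then $\cF$ and $\cS$ have the same finite dimension $m$, and $M_k$ is invertible for every $k\ne0$. Moreover $m\ge\dim\cT\ge d$. If $d\ge3$ then $m>d$, and if $d=3$ then $m\ge8$.
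\end{theorem}

\begin{proof}
By \eqref{index} we have $N^*\le N$, so both left-hand sides in \eqref{weyl} are finite. Since $\|M_k\|\le\beta|k|$, the right-hand sides are at least $c\dim X$ and $c\dim Y$. Hence $\cF$ and $\cS$ are finite-dimensional.

Suppose that $M_{k_0}\phi=0$ for some $k_0\ne0$ and some unit vector $\phi\in\cF$. By linearity in $k$,
\[\|M_k\phi\|\le\beta\operatorname{dist}(k,\R k_0).\]
With $X=\R\phi$, the first integrand in \eqref{weyl} then equals $1$ on an infinite cylinder, which is impossible. So $M_k$ is injective for $k\ne0$. The second inequality in \eqref{weyl} shows in the same way that $M_k^*$ is injective. Thus $M_k$ is invertible and $\dim\cF=\dim\cS=:m$.

Let $T_1,\dots,T_r$ be a basis of $\cT$; clearly $r\le m$. If $v\ne0$ and $k\ne0$, then $M_kv\ne0$. By \eqref{meanstress}, the symmetric bilinear map
\[\Phi(v,k)=(v\cdot T_1k,\dots,v\cdot T_rk)\in\R^r\]
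therefore vanishes only when $v=0$ or $k=0$. Lemma \ref{hopflemma} gives $r\ge d$, with $r>d$ if $d\ge3$ and $r\ge5$ if $d=3$.

It remains to improve $5$ to $8$. A linear space of real $m\times m$ matrices whose nonzero elements are all invertible has dimension at most the Radon--Hurwitz number of $m$ \cite{alp}. That number is $1$ for odd $m$ and $2$ for $m\equiv2\pmod4$. When $d=3$ the maps $M_k$ form such a space of dimension $3$. So $4$ divides $m$, and $m\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\cF\ne X_0$, and choose $X$ of dimension $d+1$ with $X_0\subset X\subset\cF$. Let $s_1(k)\le\dots\le s_{d+1}(k)$ be the singular values of $M_k|_X$. The min-max principle and \eqref{sound} give $s_j(k)\le c_j(k)$ for $j\le d$. Also $s_{d+1}(k)\le\beta|k|$. So \eqref{weyl} yields \eqref{excess}.

Consequently, if \eqref{excess} fails, then $\cF=X_0$ and the lower limit is finite. Theorem \ref{general} applies with $m=d$, which is a contradiction for $d\ge3$.

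For $d=2$ we obtain $\dim\cT=2$. The symmetric matrices on which $W$ vanishes are then the multiples of a single $F_0\ne0$. If $F_0$ were not definite, its quadratic form would be a product of two real linear forms, so that $F_0=(vk^T+kv^T)/2$ with $v,k\ne0$. Since $a_F$ depends only on the symmetric part of $F$, this would give $\|M_kv\|^2=W(F_0)=0$. But $M_k$ is injective. Hence one of $\pm F_0$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
If the conclusion fails, Theorem \ref{general} applies. For $d\ge3$ it contradicts the hypothesis on $\dim\cF$. For $d=2$ we have $m=2$, and the last paragraph of the preceding proof provides a positive definite $F_0\perp\cT$. A nonzero self-stress $\sigma$ of one sign has a nonzero semidefinite mean stress. Then $\tr(T(\sigma)F_0)\ne0$, which is again a contradiction.
\end{proof}

\section{Sharpness, and Korn's inequality}

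\subsection{An isostatic crystal with $N(\omega)\lesssim\omega^3$}
Theorem \ref{general} tells us what to look for: an elliptic first-order $8\times8$ system in which the displacement enters only through its strain. We first write down such a system and then build it out of bars.

Let $\operatorname{Sym}_0$ be the five-dimensional space of traceless symmetric $3\times3$ matrices. For $s\in\R^3$ let $K_s$ be the skew matrix $x\mapsto s\times x$. Define a linear map $L(s)$ of $\R^3\oplus\operatorname{Sym}_0$ to itself by
\[L(s)(u,h):=\Big(hs,\ \ \tfrac12(su^T+us^T)-\tfrac13(s\cdot u)I+K_sh-hK_s\Big).\]
It depends linearly on $s$, and it is invertible for $s\ne0$. To see this, suppose that $L(s)(u,h)=0$, and apply the second component to the vector $s$. Since $hs=0$ and $K_ss=0$, we get $\frac12|s|^2u+\frac16(s\cdot u)s=0$, so $u=0$. Then $h$ commutes with $K_s$, and hence with all rotations about $s$. As $hs=0$, the matrix $h$ is a multiple of the projection onto $s^\perp$. Its trace is zero, so $h=0$. By homogeneity, the least singular value of $L(s)$ is $\gtrsim|s|$.

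\begin{proof}[Proof of Theorem \ref{example}]
Start with joints at $w$, $w+\be_1/2$ and $w+\be_2/2$ for $w\in\Z^3$, and with no bars. Call their displacements $u(w)$, $u'(w)$ and $u''(w)$. Write $\nabla_jg(w)=(g(w+\be_j)-g(w-\be_j))/2$. Fix a linear identification of $\R^6$ with $\operatorname{Sym}_0\oplus\R$, and set
\[(h,t):=\big(u'-u-\tfrac12\nabla_1u,\ \ u''-u-\tfrac12\nabla_2u\big).\]
The change of variables from $(u,u',u'')$ to $(u,h,t)$ is periodic and of finite range, and so is its inverse. Consider the operator
\[\cL(u,h,t):=\Big(\sum_{j=1}^3L(\be_j)(\nabla_ju,\nabla_jh),\ \ t\Big).\]
It consists of nine finitely supported linear functionals and their $\Z^3$-translates. An infinitesimal rigid motion has $h=0$, $t=0$ and a skew matrix $\nabla u$, so all these functionals vanish on it. The Fourier multiplier of $\cL$ is $iL(s(k))\oplus1$, where $s(k)=(\sin k_1,\sin k_2,\sin k_3)$. Its least singular value is $\gtrsim|s(k)|$.

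Apply Lemma \ref{linkage} to each of the nine functionals in turn, and repeat the resulting joints and bars periodically. Each new joint comes with three attaching bars. In addition there are nine final bars per cell, which is three for each original joint. Hence $z=6$.

Use the elongations of the attaching bars as coordinates in place of the displacements of the new joints. This is again a periodic change of variables of finite range, with an inverse of finite range. In these coordinates
\[R=\begin{pmatrix}I&0\\ *&C\cL\end{pmatrix},\]
where $C$ is a constant invertible diagonal matrix and the entry $*$ is bounded. So the least singular value of the square Bloch matrix $\widehat R(k)$ is $\gtrsim|s(k)|$. Since $N(\omega)$ is the average over $k\in[-\pi,\pi)^3$ of the number of singular values of $\widehat R(k)$ that are at most $\omega$, we get
\[N(\omega)\lesssim\vol\{k\in[-\pi,\pi)^3:|s(k)|\lesssim\omega\}\lesssim\omega^3 .\]
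Finally, the periodic flexes correspond to the kernel of $L(0)\oplus1$, which has dimension $8$.
\end{proof}

\subsection{Frameworks with a Korn inequality}
Here and in the next section we use the standard description of $N$ by finite volumes (\textit{cf.\ }\cite{pf}). Let $\nu_r(\omega)$ be the number of eigenvalues at most $\omega^2$ of the compression of $R^*R$ to the joints in $[0,r)^d$. Because $R^*R$ has finite range, the expected trace of the $j$-th power of this compression is $r^d\Tr(R^*R)^j+O_j(r^{d-1})$. The normalized counting measures therefore converge weakly, and so
\begin{equation}\label{finitevolume}
\limsup_{r\to\infty}\frac{\EE\nu_r(\omega)}{r^d}\le N(\omega)\le\liminf_{r\to\infty}\frac{\EE\nu_r(\omega')}{r^d}\qquad\text{for }\omega<\omega'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{korn}]
Fix $d$, $D$ and $\kappa$, and let $\mathcal G$ be the set of frameworks that satisfy the hypotheses. When $d=2$, the self-stress is regarded as part of the data. Give $\mathcal G$ the topology of local convergence of joints, bars and stresses. The hypotheses are closed conditions and the joints are uniformly separated. Hence $\mathcal G$ is a compact metrizable space, on which $\Z^d$ acts continuously. Choose $\zeta\in C_c(\R^d)$ whose integer translates sum to $1$, and define the continuous function
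\[g(G)=\sum_{x\in V}\zeta(x)(\deg x-2d).\]

Suppose the theorem is false. Then for each $j$ there are $G_j\in\mathcal G$ and a cube of side at least $j$ in which the average degree is less than $2d+1/j$. Average the point masses at $G_j-w$ over the integer points $w$ of that cube, and pass to a weak limit. This gives an invariant probability measure on $\mathcal G$ with $\int g\le0$. One of its ergodic components also has $\int g\le0$. For that component $\int g=\rho(z-2d)$, so we have found a stationary framework with values in $\mathcal G$ and with $z\le2d$. We show that it violates Theorem \ref{rigid}.

Let $\phi\in\cF$ and $0\ne f\in C_c^\infty(\R^d)$, and apply \eqref{kornineq} to $u_x=f(\varepsilon x)\phi_x$. The left side has expectation $O(\varepsilon^{2-d})$. The right side has expectation
\[\kappa\,\varepsilon^{-d}\Big(\langle|\phi_x-\phi_y|^2\rangle\int f^2+o(1)\Big).\]
So $\phi_x=\phi_y$ on every bar. By connectedness and ergodicity, $\phi$ is a translation.

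It remains to show that $N(\omega)\lesssim\omega^d$. For each $w\in\Z^d$ choose a joint $x_w$ within $D$ of $w$. For a lattice cube $\Lambda$ of side $\ell$, let $\bar u_\Lambda$ be the average of $u_{x_w}$ over $w\in\Lambda\cap\Z^d$. Joints at bounded distance are connected by paths of bounded length. So the Poincar\'e inequality on $\Lambda\cap\Z^d$ gives
\[\sum_{x\in V\cap\Lambda}|u_x-\bar u_\Lambda|^2\lesssim_{d,D}\ell^2\sum|u_x-u_y|^2,\]
where the last sum is over the bars within a bounded distance of $\Lambda$. Divide $[0,j\ell)^d$ into $j^d$ such cubes. If $u$ is supported in $[0,j\ell)^d$ and all the averages $\bar u_\Lambda$ vanish, then summing and using \eqref{kornineq} gives $\|u\|\lesssim_{d,D,\kappa}\ell\|Ru\|$. These are $dj^d$ linear conditions, so $\nu_{j\ell}(c'/\ell)\le dj^d$ for some $c'>0$. By \eqref{finitevolume}, $N(\omega)\le d\ell^{-d}$ whenever $\omega<c'/\ell$, as required.
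\end{proof}

\section{Proofs of auxiliary results}\label{aux}

Three statements were used above without proof: the bounds \eqref{weyl}, the restriction on bilinear maps, and the realization of a linear constraint by bars.

\subsection{Slowly modulated trial modes}

\begin{lemma}\label{trial}
The inequalities \eqref{weyl} hold for every stationary framework and all finite-dimensional subspaces $X\subset\cF$ and $Y\subset\cS$. The integrals may be infinite.
\end{lemma}

\begin{proof}
We complexify all spaces, which changes no eigenvalue count, and begin with the first inequality. No bar connects two different translates of $[0,r)^d$ by vectors of $(r+D)\Z^d$. Hence $\EE\nu_{j(r+D)}\ge j^d\,\EE\nu_r$ for all positive integers $j,r$, and \eqref{finitevolume} gives
\begin{equation}\label{bracket}
N(\omega)\ge(r+D)^{-d}\,\EE\nu_r(\omega).
\end{equation}
For $f\in C_c^\infty(\R^d;X)$ put
\[q(f):=\int_{\R^d}\Big\|\sum_{j=1}^dM_{\be_j}\partial_jf(y)\Big\|^2\mathrm dy .\]
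Call a finite-dimensional space $Z\subset C_c^\infty((0,L)^d;X)$ \emph{soft} if $q(f)<\|f\|_{L^2}^2$ for all nonzero $f\in Z$. We claim that every soft space satisfies
\begin{equation}\label{softbound}
\liminf_{\omega\to0}N(\omega)/\omega^d\ge L^{-d}\dim Z .
\end{equation}

Let $(\phi_a)$ be an orthonormal basis of $X$, and write $f=\sum_af_a\phi_a$. The range of $R$ is dense in $\cS^\perp$. So we can choose $\chi_{aj}\in\cV$ for which
\[\psi_{aj}:=B_{\be_j}\phi_a+R\chi_{aj}\]
is as close as we wish to $M_{\be_j}\phi_a$. Since $Z$ is finite-dimensional, we may arrange that
\[\tilde q(f):=\int\Big\|\sum_{a,j}\partial_jf_a(y)\,\psi_{aj}\Big\|^2\mathrm dy<\|f\|_{L^2}^2\qquad(0\ne f\in Z).\]
To $f\in Z$ we associate the displacement
\[u^\varepsilon(x):=\sum_af_a(\varepsilon x)\phi_a(x)+\varepsilon\sum_{a,j}\partial_jf_a(\varepsilon x)\chi_{aj}(x),\]
which is supported in $(0,L/\varepsilon)^d$. For a scalar function $g$ and a bar $e=\{x,y\}$ we have the exact product rule
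\[R(g\phi)(e)=\frac{g(x)+g(y)}2\,R\phi(e)+\big(g(y)-g(x)\big)\,n_e\cdot\frac{\phi_x+\phi_y}2 .\]
Combining it with Taylor's formula and $R\phi_a=0$, we find
\[Ru^\varepsilon(e)=\varepsilon\sum_{a,j}\partial_jf_a(\varepsilon m_e)\,\psi_{aj}(e)+O_f(\varepsilon^2)\,\gamma(e).\]
Here $\gamma\in\cE$ is the sum of all $|\phi_a|$ and $|\chi_{aj}|$ over the two ends of $e$, and the error vanishes outside a ball of radius $O(1/\varepsilon)$.

By the ergodic theorem, $\varepsilon^d\sum_xg(\varepsilon x)h(x)\to\langle h\rangle\int g$ almost surely, for any $g\in C_c(\R^d)$ and any integrable stationary $h$. The same holds for sums over bars. Therefore, almost surely,
\[\varepsilon^d\|u^\varepsilon\|_{\ell^2}^2\to\|f\|_{L^2}^2,\qquad\varepsilon^{d-2}\|Ru^\varepsilon\|_{\ell^2}^2\to\tilde q(f),\]
as Hermitian forms on $Z$. For small $\varepsilon$ the fields $u^\varepsilon$ thus form a space of dimension $\dim Z$ on which $\|Ru\|\le\varepsilon\|u\|$. In other words, $\liminf_{\varepsilon\to0}\nu_{\lceil L/\varepsilon\rceil}(\varepsilon)\ge\dim Z$ almost surely. Fatou's lemma and \eqref{bracket} now give \eqref{softbound}.

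Next we construct large soft spaces. Fix $\eta\in(0,1)$. For $|k|<1/\eta$, let $X_k\subset X$ be spanned by the right singular vectors of $M_k|_X$ with singular value less than $1-\eta$. For other $k$ put $X_k=0$. Given $\ell>0$, let $P_\ell$ be the space of trigonometric polynomials
\[p(y)=\sum_{k\in(2\pi/\ell)\Z^d}e^{ik\cdot y}p_k,\qquad p_k\in X_k,\]
with the $L^2$ norm of one period cell. Choose a smooth real cutoff $\zeta$, compactly supported in $(0,(1+\eta)\ell)^d$, with $\sum_{w\in\Z^d}\zeta(\cdot+\ell w)^2=1$ and $|\nabla\zeta|\lesssim_\eta1/\ell$. Then $\|\zeta p\|_{L^2}=\|p\|$, and Parseval's identity gives
\[q(\zeta p)^{1/2}\le\big(1-\eta+O_\eta(1/\ell)\big)\|p\| .\]
So $\zeta P_\ell$ is soft for large $\ell$, with $L=(1+\eta)\ell$. The function $k\mapsto\dim X_k$ is lower semicontinuous, whence
\[\liminf_{\ell\to\infty}\ell^{-d}\dim P_\ell\ge(2\pi)^{-d}\int\dim X_k\,\mathrm dk .\]
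Insert this in \eqref{softbound} and let $\eta\to0$. Monotone convergence gives the first inequality in \eqref{weyl}.

For the second inequality we exchange joints and bars. Two bars with a common joint have midpoints within $D$ of each other, so \eqref{finitevolume} and \eqref{bracket} hold for $RR^*$. The range of $R^*$ is dense in $\cF^\perp$. For $\sigma\in\cE$ and $g\in C_c^\infty(\R^d)$, the stress $\sigma^\varepsilon(e)=g(\varepsilon m_e)\sigma(e)$ satisfies
\[R^*\sigma^\varepsilon(x)=g(\varepsilon x)R^*\sigma(x)-\varepsilon\sum_j\partial_jg(\varepsilon x)\,B_{\be_j}^*\sigma(x)+O_g(\varepsilon^2)\sum_{e\ni x}|\sigma(e)| .\]
These are the only properties used above. The argument therefore applies with $R^*$, $-B_k^*$ and $Y$ in place of $R$, $B_k$ and $X$.
\end{proof}

\subsection{Symmetric bilinear maps}
The next lemma and its proof are due to Hopf \cite{hopf}.

\begin{lemma}\label{hopflemma}
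Let $\Phi:\R^d\times\R^d\to\R^r$ be symmetric and bilinear, with $\Phi(v,k)\ne0$ whenever $v\ne0$ and $k\ne0$. Then $r\ge d$. If $d\ge3$ then $r>d$, and if $d=3$ then $r\ge5$.
\end{lemma}

\begin{proof}
For $k\ne0$ the map $\Phi(\cdot,k)$ is injective, so $r\ge d$. The formula $k\mapsto\Phi(k,k)/|\Phi(k,k)|$ defines a continuous map $\R\mathrm P^{d-1}\to S^{r-1}$. It is injective, because $\Phi(k,k)=t^2\Phi(k',k')$ implies $\Phi(k-tk',k+tk')=0$, and so $k=\pm tk'$.

If $r=d$, invariance of domain makes this map a homeomorphism. For $d\ge3$ that is impossible, since only the sphere is simply connected. If $d=3$ and $r=4$, we would have a closed nonorientable surface embedded in $S^3$, which Alexander duality rules out.
\end{proof}

\subsection{Building a linear constraint from bars}
To \emph{attach} a new joint in $\R^3$ means to connect it to three existing joints by bars with linearly independent directions. Suppose that joints are attached one after another to a set $S$. Then each displacement of $S$ has a unique extension that does not stretch the attaching bars.

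\begin{lemma}\label{linkage}
Let $S\subset\R^3$ be a finite set containing $x_0=(0,0,0)$, $x_1=(1,0,0)$ and $x_2=(1,1,0)$. Let $\lambda$ be a nonzero linear functional on displacements of $S$ that vanishes on infinitesimal rigid motions. Then one can attach finitely many joints, and add one final bar, so that the extension of any displacement $u$ stretches the final bar by a fixed nonzero multiple of $\lambda(u)$. The new joints can be chosen distinct modulo $\Z^3$ and outside any given countable set.
\end{lemma}

\begin{proof}
Every new joint below is chosen from a line or an open set, so the last requirement can be met at each step. Let $U$ be the space of displacements of $S$ with
\[u_{x_0}=0,\qquad \be_2\cdot u_{x_1}=\be_3\cdot u_{x_1}=0,\qquad \be_3\cdot u_{x_2}=0 .\]
It has codimension six and contains no nonzero rigid motion, so it is a complement to the rigid motions. A rigid motion extends as itself and stretches no bar. It therefore suffices to consider $u\in U$.

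Call a joint an \emph{anchor} if its displacement vanishes for all $u\in U$. The joint $x_0$ is an anchor. So is any joint $(1,1,s)$ with $s\ne0$ that is attached to $x_0$, $x_1$ and $x_2$. In this way we get three noncollinear anchors, and we attach a fourth to them off their plane. Any unoccupied point can now be made an anchor by attaching it to three of these four.

Say that a joint $p$ \emph{carries} a functional $\mu$ if $u_p=\mu(u)v$ on $U$, for some fixed $v\ne0$. Then $p$ also carries every nonzero multiple of $\mu$. Given a joint $x$ and a unit vector $n$, choose $p$ on the line $x+\R n$. Attach $p$ to $x$ and to two anchors that lie, as seen from $p$, in independent directions perpendicular to $n$. Then $u_p=(n\cdot u_x)n$, so $p$ carries the functional $n\cdot u_x$.

Next suppose that distinct joints $p,p'$ carry $\mu,\mu'$, with vectors $v,v'$. Choose a point $y$ such that $p-y$ and $p'-y$ are independent, $(p-y)\cdot v\ne0$ and $(p'-y)\cdot v'\ne0$. Attach $y$ to $p$, to $p'$ and to an anchor. Then $u_y=\mu(u)\xi+\mu'(u)\xi'$ with $\xi,\xi'$ linearly independent. Choose a unit vector $n$ with $n\cdot\xi=n\cdot\xi'\ne0$. The previous construction, applied to $y$ and $n$, gives a joint that carries $\mu+\mu'$.

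Since $\lambda$ is a linear combination of functionals $n\cdot u_x$ with $x\in S$, finitely many steps produce a joint $p$ with $u_p=\lambda(u)v$ and $v\neq0$. For the final bar, connect $p$ to a new anchor outside the plane $p+v^\perp$.
\end{proof}

\section{Additional remarks}

\begin{remark}
For a periodic isostatic framework, $\cV$ and $\cE$ are finite-dimensional and of equal dimension. So $\dim\cF=\dim\cS$ holds with no hypothesis on $N$. If moreover $\cF=X_0$, then $\dim\cT\le d$, and $W$ vanishes on at least $d(d-1)/2$ independent symmetric strains. These are the mechanisms of Guest and Hutchinson \cite{gh}. For $d=3$, the determinant of $M_k$ is then a real cubic form and must have a nontrivial zero. Up to a constant factor, it is the leading term of the Bloch determinant that appears in \cite{bspv}.
\end{remark}

\begin{remark}
Theorem \ref{korn} applies to compressed packings. If the bars carry compressive forces $f_e>0$ in equilibrium, the second variation of the energy is
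\[\sum_e|Ru(e)|^2-\sum_{e=\{x,y\}}\frac{f_e}{|b_e|}\,\big|(u_y-u_x)^\perp\big|^2,\]
where $\perp$ denotes the component orthogonal to $n_e$. Suppose that this form is nonnegative and that the forces lie between two positive constants. Then \eqref{kornineq} holds, and the rescaled forces supply the self-stress needed when $d=2$. Under the geometric hypotheses of the theorem, a stable compressed packing is therefore strictly hyperstatic in every dimension $d\ge2$. This is a qualitative version of the stability bound predicted in \cite{wsnw}. Our compactness argument gives no value for $\delta$, so it does not reach the square-root dependence on the pressure that is predicted there.
\end{remark}

\begin{remark}
We have not proved the quantitative bound $N(\omega)\gtrsim\omega$ that \cite{wnw} and \cite{ydw} predict for jammed packings and generic networks, and Theorem \ref{rigid} comes with no rate of divergence. By Theorem \ref{example}, any proof of a bound of larger order than $\omega^3$ in $\R^3$ has to use some information beyond the coordination number.
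\end{remark}

\end{document}
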